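\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathsf m}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bxi}{\boldsymbol\xi}

\title{Elliptic Jack--Laurent symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the existence theorem for Jack--Laurent symmetric functions to the elliptic Calogero--Moser--Sutherland system with a complex number of particles $p_0$. We find the exact set of parameters for which all the eigenfunctions exist as series in the nome, and an arithmetic condition which is necessary and sufficient for their convergence.
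\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jack polynomials \cite{Stanley,Ma} describe the eigenfunctions of the trigonometric Calogero--Moser--Sutherland (CMS) system. The elliptic system can be regarded as its perturbation. In the trigonometric gauge, and up to an additive constant, the elliptic Hamiltonian is
\begin{equation}\label{LN}
\cL_N=\sum_{i=1}^N\partial_i^2-k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\partial_i-\partial_j)-2k(k+1)\sum_{a>0}\frac{aq^a}{1-q^a}\,p_ap_{-a},
\end{equation}
where $\partial_i=x_i\partial/\partial x_i$, $p_a=x_1^a+\dots+x_N^a$ and $q$ is the nome. Komori and Takemura \cite{KT} proved that for $k<0$ the Jack polynomials deform to joint eigenfunctions of the elliptic integrals, given by convergent series in $q$. Explicit series were found by Langmann \cite{L}, and the difference case was treated by Langmann, Noumi and Shiraishi \cite{LNS}. In these works $N$ is a fixed natural number.

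For $q=0$ Sergeev and Veselov \cite{SV} replaced $N$ by a complex parameter $p_0$. They worked in the algebra $\Lambda^\pm$ of polynomials in independent variables $p_a$, $a\in\mathbb Z\setminus\{0\}$. Their main result \cite[Theorem 4.1]{SV} attaches to each pair of partitions $\alpha=(\lambda,\mu)$ a \emph{Jack--Laurent symmetric function} $P_\alpha\in\Lambda^\pm$, which interpolates the $N$-particle eigenfunctions, provided that $k\notin\mathbb Q$ and $kp_0\ne m+kn$ for $m,n\in\mathbb Z_{>0}$. The excluded values of $p_0$ were later studied in \cite{SV2,Ser}, and Macdonald polynomials with the same labels were considered in \cite{AKMM}. These results are trigonometric, and in \cite{SV3} the elliptic case is explicitly left aside.

In this paper we extend that theorem to the elliptic system. Note that Laurent polynomials cannot be avoided here, since the perturbation in (\ref{LN}) contains power sums of both signs. We call the point $(k,p_0)\in\mathbb C^2$ \emph{admissible} if
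$$
k\notin\mathbb Q_{>0},\qquad kp_0\ne m+kn\quad\text{for all } m,n\in\mathbb Z_{>0}.
$$
We construct series $\Psi_\alpha=P_\alpha+O(q)$, with coefficients rational in $k$ and $p_0$, which interpolate the elliptic $N$-particle eigenfunctions. Their common domain of regularity is \emph{exactly} the admissible set.

The main problem is convergence. The proof in \cite{KT} rests on a self-adjoint operator with discrete spectrum. For general $p_0$ this is not available, and small denominators appear. We say that a series \emph{converges} if for some $q\neq0$ it converges uniformly on the polydisc $|p_a|\le1$, $a\ne0$. Our main result (Theorem \ref{conv}) says that at an admissible point $\Psi_\alpha$ converges \emph{if and only if} at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $\displaystyle\inf_{m,n\ge1}|m+kn-kp_0|^{1/(mn)}>0$;
\item[(b)] $p_0$ is an integer and $p_0\ge l(\lambda)+l(\mu)$;
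\item[(c)] $kp_0$ is an integer and $kp_0\ge\lambda_1+\mu_1$.
\end{itemize}
Condition (a) is a quantitative form of the condition of Sergeev and Veselov. It is automatic unless $k$ is a negative irrational number. For each such $k$ it fails on a dense set of real $p_0$ of Hausdorff dimension zero.

The paper is organised as follows. Section 2 is preparatory: we let the elliptic integrals act on $\Lambda^\pm$. In section 3 we prove the existence theorem, whose $q=0$ part contains \cite[Theorem 4.1]{SV}. The simplest example is the ground state
$$
\Psi_\emptyset=1+q\,\frac{k(k+1)}{1+k-kp_0}\Big(p_1p_{-1}-\frac{p_0}{1+k-kp_0}\Big)+O(q^2).
$$

In section 4 we combine two bilinear forms into an operator $Q$ commuting with the Hamiltonian, and deduce that the admissible set cannot be enlarged. The idea of studying elliptic Hamiltonians through a commuting integral operator is due to Ruijsenaars \cite{R}; see also Rains and Rosengren \cite{RR}. Section 5 contains the estimates needed to use $Q$ at complex $p_0$, and in section 6 we prove the convergence criterion. We end with some open questions.

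\section{Elliptic CMS operators in infinite dimension}

Let $\Lambda_N^\pm$ be the algebra of symmetric Laurent polynomials in $x_1,\dots,x_N$, and let $\varphi_N:\Lambda^\pm[p_0]\to\Lambda^\pm_N$ send $p_a$ to $x_1^a+\dots+x_N^a$ for all $a\in\mathbb Z$. An element killed by $\varphi_N$ for all large $N$ is zero (see the proof of \cite[Lemma 2.3]{SV}). We put $p_a^*=p_{-a}$ and
$$w=kp_0.$$

For partitions $\rho,\sigma$ we say that $p_\rho p_\sigma^*$ has \emph{degree} $|\rho|-|\sigma|$, \emph{level} $|\sigma|$ and \emph{size} $|\rho|+|\sigma|$. The same words apply to bipartitions. The level of $x^\chi$ is $\sum_i\max(-\chi_i,0)$. The level or size of a polynomial is the maximum over its monomials. The coefficient of $q^n$ in a series $f$ is denoted by $f^{(n)}$.

\begin{lemma}\label{lift}
Suppose that $f_N\in\Lambda_N^\pm$, $N\ge0$, are of the form
$$
f_N=\sum_{S\subset\{1,\dots,N\},\ |S|\le r}g_{|S|}(x_S),
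$$
where $g_0,\dots,g_r$ are symmetric rational functions independent of $N$. Then $f_N=\varphi_N(f)$ for a unique $f\in\Lambda^\pm[p_0]$. This $f$ is a combination of products of at most $r$ of the $p_a$, $a\in\mathbb Z$, and its level is at most the largest level of $f_0,\dots,f_r$. The sum of the moduli of its coefficients is at most a constant $C_r$ times the same sum for $f_0,\dots,f_r$.
\end{lemma}

\begin{proof}
M\"obius inversion gives $g_{|S|}(x_S)=\sum_{T\subset S}(-1)^{|S\setminus T|}f_{|T|}(x_T)$, so the $g_s$ are Laurent polynomials. All the claims now follow from the identity
\begin{equation}\label{mob}
\sum_{i_1,\dots,i_s\ \mathrm{distinct}}x_{i_1}^{a_1}\cdots x_{i_s}^{a_s}=\sum_{\Pi}\prod_{T\in\Pi}(-1)^{|T|-1}(|T|-1)!\;p_{\sum_{j\in T}a_j},
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,s\}$.
\end{proof}

For $\alpha=(\lambda,\mu)$ put $\alpha'=(\lambda',\mu')$, $l(\alpha)=l(\lambda)+l(\mu)$ and, if $l(\alpha)\le N$,
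$$\chi_N(\alpha)=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\mathbb Z^N.$$
The lemma gives the monomial functions $\mm_\alpha\in\Lambda^\pm[p_0]$ (cf.\ \cite[Remark 4.2]{SV}): $\varphi_N(\mm_\alpha)$ is the orbit sum $\mm_{\chi_N(\alpha)}$ if $l(\alpha)\le N$, and is zero otherwise. By (\ref{mob}) we have $\mm_\alpha=\mm_\lambda\mm_\mu^*$ modulo terms of lower level, so these functions form a basis over $\mathbb C[p_0]$.

Now we recall the elliptic integrals. Put
\begin{gather*}
u(x)=k(k+1)\Big[\frac{x}{(1-x)^2}+\sum_{a>0}\frac{aq^a}{1-q^a}(x^a+x^{-a})\Big],\\
\nabla_i=\partial_i-\frac k2\sum_{j\ne i}\frac{x_i+x_j}{x_i-x_j}.
\end{gather*}
Thus $u(e^z)$ is $k(k+1)\wp(z)$ up to an additive constant, and the $\nabla_i$ are the $\partial_i$ in the trigonometric gauge. Let
$$
\cJ_{r,N}=\sum u(x_{i_1}/x_{i_2})\cdots u(x_{i_{2s-1}}/x_{i_{2s}})\nabla_{i_{2s+1}}\cdots\nabla_{i_r},
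$$
where the sum is over all collections of disjoint pairs and singletons in $\{1,\dots,N\}$ having $r$ elements in total. By a theorem of Oshima and Sekiguchi \cite{OS} these operators commute. We have
\begin{equation}\label{J12}
\cJ_{1,N}^2-2\cJ_{2,N}=\cL_N+\frac{k^2}{12}N(N^2-1)+2k(k+1)N\sum_{a>0}\frac{aq^a}{1-q^a}.
\end{equation}

\begin{lemma}\label{int}
There are commuting operators $\cJ_r$ on $\Lambda^\pm[k,p_0][[q]]$ such that $\varphi_N\cJ_r=\cJ_{r,N}\varphi_N$. Each $\cJ_r^{(n)}$ is a differential operator of order at most $r$, which preserves the degree and raises the level by at most $n$.
\end{lemma}

\begin{proof}
It is known that $\cJ_{r,N}$ preserves $\Lambda^\pm_N[k][[q]]$ (cf.\ \cite{KT}), and we recall a standard argument. The order of the pole of $\cJ_{r,N}f$ along $x_1=x_2$ is bounded independently of $f$. Take $f$ for which this order $s$ is largest. If $s>0$, then $\cL_N$ raises it to $s+2$, the leading coefficient being multiplied by $2s(s+1+2k)$. This contradicts $\cL_N\cJ_{r,N}f=\cJ_{r,N}\cL_Nf$.

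Expand $\cJ^{(n)}_{r,N}\varphi_N(p_{a_1}\cdots p_{a_s})$ and collect the terms according to the set of indices involved. Such a set has at most $2r+s$ elements, so Lemma \ref{lift} defines $\cJ_r$. The commutativity, and the vanishing of $(r+1)$-fold commutators with multiplication operators, can be checked after applying $\varphi_N$.

Finally, a Laurent polynomial has level at most $b$ if and only if it is $O(t^{-b})$ whenever some of the variables are multiplied by $t\to0$. Under such a substitution the coefficients of $\nabla_i$ stay bounded and $u^{(n)}(x_i/x_j)=O(t^{-n})$.
\end{proof}

By (\ref{J12}) the Hamiltonian also lifts to an operator $\cL$. Its $q=0$ part is the Laurent CMS operator of \cite{SV}. In terms of $p_a^\perp=-k^{-1}|a|\,\partial/\partial p_a$ we have
\begin{equation}\label{L}
\begin{split}
\cL={}&k^2\Big[\sum_{a,b\ne0}\operatorname{sgn}(ab)\,p_{a+b}p_a^\perp p_b^\perp+\sum_{ab>0}p_ap_bp_{a+b}^\perp+p_0\sum_{a\ne0}p_ap_a^\perp\Big]\\
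&-k(k+1)\Big[\sum_{a\ne0}|a|p_ap_a^\perp+2\sum_{a>0}\frac{aq^a}{1-q^a}p_ap_{-a}\Big].
\end{split}
\end{equation}

Write $\gamma<\alpha$ if $\chi_N(\gamma)<\chi_N(\alpha)$ in the dominance order for large $N$. Then $\gamma$ has the same degree as $\alpha$ and no larger level, so there are finitely many such $\gamma$. Expanding $\cJ_{r,N}^{(0)}$ in the region $|x_1|\gg\dots\gg|x_N|$ we find
\begin{equation}\label{tri}
\cJ_r^{(0)}\mm_\alpha=\varepsilon_r(\alpha)\mm_\alpha+\sum_{\gamma<\alpha}c_{r\alpha\gamma}\mm_\gamma .
\end{equation}
For $p_0=N\ge l(\alpha)$ and $\chi=\chi_N(\alpha)$, the polynomial $\varepsilon_r(\alpha)\in\mathbb C[k,p_0]$ is the $r$-th elementary symmetric function of the numbers $\chi_i+ki-k(N+1)/2$.

The next lemma follows the proof of \cite[Theorem 5.7]{SV}, with a small addition for rational $k$.

\begin{lemma}\label{simple}
For every polynomial $G$ the expression
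\begin{equation}\label{cont}
\sum_{(i,j)\in\lambda}G(j+ki)-\sum_{(i,j)\in\mu}G(w+1+k-j-ki)
\end{equation}
is a polynomial in $k$, $p_0$ and the $\varepsilon_r(\alpha)$, with coefficients independent of $\alpha$. At an admissible point the sequence $(\varepsilon_r(\alpha))_{r\ge1}$ determines $\alpha$.
\end{lemma}

\begin{proof}
If $F(t)-F(t-1)=G(t)$, then for $p_0=N$ the expression (\ref{cont}) equals $\sum_{i=1}^N(F(\chi_i+ki)-F(ki))$. So the first claim follows from Newton's formulas.

At an admissible point no number $j+ki$ equals a number $w+1+k-\tilde j-k\tilde i$, where all indices are positive. Hence (\ref{cont}) determines the multiset of the numbers $j+ki$ for each of $\lambda$ and $\mu$. For $k\notin\mathbb Q$ this multiset clearly determines the diagram. For real $k\le0$ its largest element is $\lambda_1+k$, so we can remove the first row and repeat.
\end{proof}

In particular, at an admissible point any finite set of bipartitions is \emph{separated} by a suitable finite linear combination $\cJ$ of the $\cJ_r$ with constant coefficients: the corresponding diagonal entries of $\cJ^{(0)}$ are distinct.

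\section{Elliptic Jack--Laurent symmetric functions}

For a non-increasing $\chi\in\mathbb Z^N$ let $P_\chi\in\Lambda_N^\pm$ be the Jack--Laurent polynomial, that is, the joint eigenfunction of the $\cJ^{(0)}_{r,N}$ with leading term $\mm_\chi$. Let $\Psi_\chi=P_\chi+O(q)$ be the formal joint eigenfunction of the $\cJ_{r,N}$ with the usual normalisation: $P_\chi$ does not occur in the expansion of $\Psi_\chi^{(n)}$, $n>0$, in Jack--Laurent polynomials. The recursion below, applied in $N$ variables, shows that it exists and is unique over $\mathbb C(k)$.

The following theorem defines the \emph{elliptic Jack--Laurent symmetric functions}.

\begin{thm}\label{exist}
For every bipartition $\alpha=(\lambda,\mu)$ there is a unique series $\Psi_\alpha$ with coefficients in $\Lambda^\pm\otimes\mathbb C(k,p_0)$ such that, identically in $k$,
\begin{equation}\label{spec}
\varphi_N(\Psi_\alpha)=\begin{cases}\Psi_{\chi_N(\alpha)}&\text{if } l(\alpha)\le N,\\ 0&\text{if } l(\alpha)>N.\end{cases}
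\end{equation}
It is a joint eigenfunction of the $\cJ_r$. Its coefficients are regular at every admissible point, and $\Psi_\alpha^{(n)}$ has level at most $|\mu|+n$.
\end{thm}

\begin{proof}
Fix an admissible point and let $\cO$ be the ring of rational functions of $k,p_0$ regular there. Choose $\cJ$ separating the set $\{\gamma\le\alpha\}$. By (\ref{tri}), $\cJ^{(0)}$ has a unique eigenvector $P_\alpha=\mm_\alpha+\sum_{\gamma<\alpha}c_\gamma\mm_\gamma$, and $c_\gamma\in\cO$. By commutativity it is an eigenvector of all $\cJ_r^{(0)}$. The $P_\gamma$ form a basis of $\Lambda^\pm\otimes\cO$, and we denote by $\xi_\gamma(f)$ the coefficient of $P_\gamma$ in $f$.

We look for a joint eigenfunction with $\Psi_\alpha^{(0)}=P_\alpha$ and $\xi_\alpha(\Psi_\alpha)=1$. Suppose that we have found polynomials $\Psi$ and $E_r$ in $q$, of degree less than $n$, with
$$(\cJ_r-E_r)\Psi=q^nf_r+O(q^{n+1}).$$
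By induction and Lemma \ref{int}, all $f_r$ have the degree of $\alpha$ and level at most $|\mu|+n$. Since the operators $\cJ_r-E_r$ commute,
$$
(\varepsilon_s(\gamma)-\varepsilon_s(\alpha))\,\xi_\gamma(f_r)=(\varepsilon_r(\gamma)-\varepsilon_r(\alpha))\,\xi_\gamma(f_s).
$$
For $\gamma\ne\alpha$ choose $s=s(\gamma)$ such that $\varepsilon_s(\gamma)-\varepsilon_s(\alpha)$ is a unit of $\cO$. Then the equations at order $q^n$ have the unique solution
$$
E_r^{(n)}=\xi_\alpha(f_r),\qquad \Psi_\alpha^{(n)}=\sum_{\gamma\ne\alpha}\frac{\xi_\gamma(f_s)}{\varepsilon_s(\alpha)-\varepsilon_s(\gamma)}P_\gamma .
$$
The solution is also unique over $\mathbb C(k,p_0)$, so it does not depend on the chosen point.

Now let $p_0=N$ and $k\notin\mathbb Q$; this point is admissible. If $l(\alpha)>N$, the first non-zero coefficient of $\varphi_N(\Psi_\alpha)$ would be a joint eigenvector in $\Lambda_N^\pm$ with eigenvalues $\varepsilon_r(\alpha)$, which contradicts Lemma \ref{simple}. If $l(\alpha)\le N$, the same lemma gives $\varphi_N(P_\alpha)=P_{\chi_N(\alpha)}$. Therefore $\varphi_N(\Psi_\alpha)$ is a joint eigenfunction with the required normalisation. This proves (\ref{spec}). Uniqueness holds because the $\varphi_N$ separate elements depending rationally on $p_0$.
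\end{proof}

At $q=0$ property (\ref{spec}) is the definition of \cite{SV}, so the $P_\alpha$ are the Jack--Laurent symmetric functions. In particular $P_{(\lambda,\emptyset)}$ is the Jack symmetric function $P_\lambda$.

Let $E_\alpha$ be the eigenvalue of $\cL$ on $\Psi_\alpha$. We put two bipartitions in the same \emph{class} if they have equal degrees and their eigenvalues $E_\alpha$ coincide identically in $k,p_0,q$. Let $U_B$ be the $\cO[[q]]$-span of the $\Psi_\gamma$ in a class $B$. The $\Psi_\gamma$ form a $q$-adic basis, so $U_B$ is a full eigenspace of $\cL$ in the given degree.

\begin{lemma}\label{class}
The numbers $|\lambda|$, $|\mu|$, $l(\alpha)$ and $l(\alpha')$ are constant on each class. The transposes of the elements of $B$ form a class $B'$. For $k\ne0$ the automorphism $\theta(p_a)=kp_a$, $a\neq0$, maps $U_{B'}$ at the dual point $(k^{-1},kp_0)$ onto $U_B$ at $(k,p_0)$.
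\end{lemma}

\begin{proof}
The coefficient of $p_0$ in $E_\alpha^{(0)}$ is $-k(|\lambda|+|\mu|)$. Together with the degree it determines $|\lambda|$ and $|\mu|$.

At $k=0$ we have $\Psi_\alpha=\mm_\alpha$, so $\partial E_\alpha/\partial k$ there is the diagonal entry of $\partial\cL/\partial k$ in the monomial basis. For $p_0=N$ and $\chi=\chi_N(\alpha)$ its $q$-dependent part is
$$
-2\sum_{a>0}\frac{aq^a}{1-q^a}\big(N+\#\{(i,j):\chi_i-\chi_j=a\}\big).
$$
The coefficient of $N$ in the bracket is one plus the number of parts of $\lambda$ and $\mu$ equal to $a$. So $E_\alpha$ determines $l(\alpha)$.

The dual point is admissible, and (\ref{L}) gives $\theta^{-1}\cL_{k,p_0}\theta=k\cL_{k^{-1},kp_0}$. For generic parameters $\theta^{-1}(P_\alpha)$ is proportional to the dual $P_{\alpha'}$ by \cite[Corollary 5.9]{SV}. The remaining claims follow.
\end{proof}

\section{Two bilinear forms and the $Q$-operator}

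From now on $k\ne0$. Let $I=\xi_\emptyset$ be the coefficient of $P_\emptyset=1$, and put
$$(f,g)=I(fg^*).$$
For $p_0=N$ and irrational $k<0$, the functional $I$ is the normalised integral over the torus with weight $\prod_{i\ne j}(1-x_i/x_j)^{-k}$. Hence $I(f^*)=I(f)$, and $(\,,\,)$ is the symmetric form of \cite[Theorem 8.1]{SV}. That theorem says that $(P_\alpha,P_\gamma)=\delta_{\alpha\gamma}\nu_\alpha$ with $\nu_\alpha=\phi_\alpha(0)/\phi_\alpha(1+k)$, where
\begin{gather*}
\phi_\alpha(x)=\phi_\lambda(x)\phi_\mu(x)\prod_{i=1}^{l(\lambda)}\prod_{j=1}^{\mu_1}\frac{(c_{ij}+\lambda_i+x)(c_{ij}+k\mu'_j+x)}{(c_{ij}+x)(c_{ij}+\lambda_i+k\mu'_j+x)},\\
\phi_\lambda(x)=\prod_{(i,j)\in\lambda}\frac{c_{ij}+x}{\lambda_i-j+k(i-1-\lambda'_j)+x},\qquad c_{ij}=j-1+k(i-1)-w.
\end{gather*}
The only factors which can vanish at an admissible point are $m+kn-w$ with $m=0$ or $n=0$. Collecting them, we get for $\alpha\ne\emptyset$
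\begin{equation}\label{nu}
\nu_\alpha=(\text{unit of }\cO)\cdot w\prod_{0<n<l(\alpha)}(w-kn)\prod_{0<m<l(\alpha')}(w-m).
\end{equation}
We call $\alpha$ \emph{null} at the given point if $\nu_\alpha$ vanishes there. Admissibility then forces $k\notin\mathbb Q$, so the zero in $p_0$ is simple. By Lemma \ref{class}, being null is a property of the class.

Let $z_\rho=\prod_aa^{m_a}m_a!$, where $m_a$ is the multiplicity of $a$ in $\rho$. Let $\langle\,,\,\rangle$ be the bilinear form for which the monomials $p_\rho p_\sigma^*$ are orthogonal, with squares $(-k)^{-l(\rho)-l(\sigma)}z_\rho z_\sigma$. It extends the Jack scalar product, and $p_a^\perp$ is adjoint to $p_a$. For ordinary Jack functions the norm formula reads (cf.\ \cite[VI.10]{Ma})
\begin{equation}\label{N}
(P_\lambda,P_\lambda)=\cN_\lambda\langle P_\lambda,P_\lambda\rangle,\qquad \cN_\lambda=\prod_{(i,j)\in\lambda}\Big(1-\frac{1+k}{j+ki-w}\Big).
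\end{equation}

Our second form is
$$
[f,g]=\langle e^\Delta f,e^\Delta g\rangle,\qquad \Delta=-\frac1k\sum_{a>0}a\,\frac{\partial^2}{\partial p_a\partial p_{-a}} .
$$
Fix a degree $d$ and let $V$ be the corresponding component of $\Lambda^\pm$. Let $V_b$ be the span of the elements $e^{-\Delta}g$, where $g$ is a monomial in the $p_a$ of degree $d$ and level $b$. Then $V=\bigoplus V_b$ is an orthogonal sum of finite-dimensional spaces, and $V_0\oplus\dots\oplus V_b$ consists of the elements of level at most $b$. Let $\pi_b$ be the projection onto $V_b$.

\begin{lemma}\label{sym}
For $f\in V_c$ and $g\in V_b$ we have $q^c[\cL f,g]=q^b[f,\cL g]$.
\end{lemma}

\begin{proof}
Conjugation by $e^\Delta$ fixes $p_a^\perp$ and replaces $p_a$ by $p_a+p_{-a}^\perp$ for $a\ne0$. Make this substitution in the first line of (\ref{L}). The sum $\sum_{ab>0}p_ap_{-b}^\perp p_{a+b}^\perp$ comes with coefficient $-2$ from the first term and $2$ from the second. The sum $\sum_{a+b+c=0}p_a^\perp p_b^\perp p_c^\perp$ comes with coefficients $-1/3$ and $1/3$. The sum $p_0\sum p_a^\perp p_{-a}^\perp$ cancels between the first and third terms. Thus, up to a scalar summand,
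\begin{multline*}
e^\Delta\cL e^{-\Delta}=k^2\sum_{ab>0}(p_{a+b}p_a^\perp p_b^\perp+p_ap_bp_{a+b}^\perp)+k^2p_0\sum_{a\ne0}p_ap_a^\perp\\
-k(k+1)\sum_{a>0}a\,\frac{1+q^a}{1-q^a}(p_ap_a^\perp+p_{-a}p_{-a}^\perp)\\
-2k(k+1)\sum_{a>0}\frac{a}{1-q^a}(p_a^\perp p_{-a}^\perp+q^ap_ap_{-a}).
\end{multline*}
The first two lines are symmetric and preserve the level. In the last line $p_ap_{-a}$ raises the level by $a$ and is adjoint to $p_a^\perp p_{-a}^\perp$.
\end{proof}

An operator of this form is known as the second quantised elliptic CMS Hamiltonian; see Berntson, Langmann and Lenells \cite{BLL}.

Define $R_bf\in V_b$ by the condition $[R_bf,g]=(f,g)$ for all $g\in V_b$, and put
$$Q=\sum_{b\ge0}q^bR_b .$$
Let $B$ be a class of degree $d$ and level $M$. Bold letters will denote rows indexed by $B$, for example $\bPsi=(\Psi_\gamma)_{\gamma\in B}$ and $\bxi=(\xi_\gamma)_{\gamma\in B}$.

\begin{proposition}\label{Q}
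There are a matrix $K$ over $\cO[[q]]$ and an invertible matrix $A$ over $\cO$ such that
\begin{equation}\label{Qeq}
Q\bPsi=q^M\bPsi K,\qquad K^{(0)}=A\operatorname{diag}(\nu_\gamma).
\end{equation}
For every monomial $g$ of degree $d$ and level $M+n$,
\begin{equation}\label{top}
\bxi(e^{-\Delta}g)=\langle\bPsi^{(n)},g\rangle A .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\cL$ is symmetric for $(\,,\,)$, because $\cL^{(0)}$ has an orthogonal eigenbasis and $(p_ap_{-a})^*=p_ap_{-a}$. For $g\in V_b$, Lemma \ref{sym} gives
$$
[\cL Qf,g]=q^b\sum_c[R_cf,\cL g]=q^b(f,\cL g)=q^b(\cL f,g)=[Q\cL f,g].
$$
So $Q$ commutes with $\cL$ and preserves $U_B$, say $Q\bPsi=\bPsi\hat K$.

The vectors $\pi_MP_\gamma$, $\gamma\in B$, are linearly independent at our point, so $\pi_M\bPsi$ has a left inverse over $\cO[[q]]$. Apply it to $q^MR_M\bPsi=(\pi_M\bPsi)\hat K$. Since $(P_\gamma,\cdot)=\nu_\gamma\xi_\gamma$, we obtain (\ref{Qeq}) with some matrix $A$ over $\cO$.

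Now pair the first equation of (\ref{Qeq}) with $e^{-\Delta}g$, using $[\,,\,]$, and take the coefficient of $q^{M+n}$. As $\bPsi^{(j)}$ has level at most $M+j$, the result is
$$\bxi(e^{-\Delta}g)\operatorname{diag}(\nu_\gamma)=\langle\bPsi^{(n)},g\rangle K^{(0)}.$$
Cancelling the non-zero rational functions $\nu_\gamma$ gives (\ref{top}). The $\xi_\gamma$ vanish below level $M$, so $\xi_\gamma(\pi_MP_\eta)=\delta_{\gamma\eta}$ for $\gamma,\eta\in B$. Hence (\ref{top}) with $n=0$ shows that $A$ is invertible.
\end{proof}

\begin{corollary}\label{sharp}
All the $\Psi_\alpha$ are regular at a point if and only if it is admissible. The single series $\Psi_\emptyset$ has a pole along every curve $kp_0=m+kn$, $m,n\in\mathbb Z_{>0}$.
\end{corollary}

\begin{proof}
For $B=\{\emptyset\}$ we have $A=1$. If $\Psi_\emptyset$ had no pole along the curve, then by (\ref{top}) neither would $I$. But by (\ref{N}) the norm of the rectangular Jack function $P_{(m^n)}$ has a pole there.

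The coefficient of $\mm_{(1^n)}$ in $P_\lambda$, $|\lambda|=n$, is $n!(-k)^n/\prod(a-k(l+1))$, where $a,l$ are the arm and leg lengths of the boxes \cite{Stanley}. So every $k\in\mathbb Q_{>0}$ is a pole of some $P_\lambda$.
\end{proof}

\section{Growth estimates}

We now specialise the parameters to an admissible point. A prime on an operator or a function denotes the derivative in $p_0$ at this point. The letter $C$ stands for various constants, which do not depend on the running indices.

For $f=\sum f_{\rho\sigma}p_\rho p_\sigma^*$ put
$$\|f\|_s=\sum|f_{\rho\sigma}|(z_\rho z_\sigma)^s .$$
We call an operator or functional $X$ \emph{$s$-tame} if $\|Xf\|_s\le C^{D+1}\|f\|_s$ for all $f$ of size at most $D$. For a series of operators we require $\|X^{(n)}f\|_s\le C^{n+D+1}\|f\|_s$. Note that there are at most $C^{D+1}$ monomials of size at most $D$.

\begin{lemma}\label{tame}
Let $s=1/2$ or $s=1$. Then $\|fg\|_s\le C^{D+1}\|f\|_s\|g\|_s$ for $f,g$ of size at most $D$. The operators $e^{\pm\Delta}$, $\cJ_r$, $\cJ_r'$, $\cL$ and $\cL'$ are $s$-tame.
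\end{lemma}

\begin{proof}
For a sub-multiset $\tau$ of $\rho$ let $\binom\rho\tau\le2^{|\rho|}$ be the product of the binomial coefficients of the multiplicities. The claims about products and about $e^{\pm\Delta}$ follow from $z_\rho=\binom\rho\tau z_\tau z_{\rho\setminus\tau}$ and
$$
e^{\pm\Delta}p_\rho p_\sigma^*=\sum_\tau(\mp k)^{-l(\tau)}z_\tau\binom\rho\tau\binom\sigma\tau p_{\rho\setminus\tau}p^*_{\sigma\setminus\tau}.
$$

Let $f$ be a monomial of size $D$ with at most $r$ factors. Then Lemma \ref{lift} recovers $\cJ_rf$ from the functions $\cJ_{r,N}\varphi_N(f)$ with $N\le3r$. For $|x_i|=2^i$ and $|q|\le2^{-3r}$ the coefficients of $\cJ_{r,N}$ are regular, so these functions are bounded by $C^{D+1}$. Their $q^n$-coefficients involve only $x^\chi$ with $\sum|\chi_i|\le D+2n$. By Cauchy's inequalities and Lemma \ref{lift}, the coefficients of $\cJ_r^{(n)}f$ are at most $C^{n+D+1}$. Its monomials have at most $3r$ factors, including $p_0$, so the weights $z_\rho z_\sigma$ and the derivative in $p_0$ cost only a factor polynomial in $n+D$.

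For general $f$ write
$$
\cJ_r^{(n)}=\sum_{j\le r}\ \sum_{a_1,\dots,a_j}\frac1{j!}\,[\dots[\cJ_r^{(n)},p_{a_1}],\dots,p_{a_j}](1)\,\frac{\partial^j}{\partial p_{a_1}\cdots\partial p_{a_j}} .
$$
Only polynomially many terms act non-trivially on $f$, and their coefficients are covered by the previous estimate. The claim for $\cL$ and $\cL'$ follows from (\ref{J12}).
\end{proof}

The small denominators enter through the functional $I$.

\begin{proposition}\label{moment}
If condition {\rm(a)} holds, then $I$ and $I'$ are $\frac12$-tame. If $p_0\in\mathbb Z_{\ge0}$, then $I$ is $\frac12$-tame.
\end{proposition}

\begin{proof}
Let $|\lambda|=n\geq1$. First we show that $|\cN_\lambda|\le C^n$, and that $|\cN_\lambda'|\le C^n$ under (a). If $k$ is not a negative real number, then the $|j+ki-w|$ are bounded away from zero and both bounds are clear.

Let $k<0$. The product (\ref{N}) telescopes along the diagonals of $\lambda$: a diagonal with $s$ boxes and last box $(i,j)$ contributes
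$$1-\frac{s(1+k)}{j+ki-w}.$$
The last boxes form the rim of $\lambda$. Along the rim $j+ki$ is monotone, with steps $1$ or $|k|$. So all these denominators except possibly one have modulus at least $\frac12\min(1,|k|)$. Under (a) the remaining one has modulus at least $C^{-ij}\ge C^{-n}$. This gives both bounds. If instead $p_0=N$, then $\cN_\lambda=0$ for $l(\lambda)>N$, while for $l(\lambda)\le N$ all denominators in (\ref{N}) are at least $1$.

Next we pass to power sums. Let $J_\lambda=\prod(a-k(l+1))P_\lambda$, with $a,l$ as before, so that $\langle J_\lambda,J_\lambda\rangle=\prod(a-k(l+1))(a+1-kl)$. The functional $I$ vanishes in non-zero degrees, and for $|\rho|=|\sigma|=n$
\begin{equation}\label{Irs}
I(p_\rho p_\sigma^*)=\sum_{|\lambda|=n}\cN_\lambda\frac{\langle p_\rho,J_\lambda\rangle\langle J_\lambda,p_\sigma\rangle}{\langle J_\lambda,J_\lambda\rangle}.
\end{equation}
Let $H_\lambda$ be the product of the hook lengths. For $-2\le k\le-1$ the Cauchy--Schwarz inequality gives
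$$|k^{l(\rho)}\langle p_\rho,J_\lambda\rangle|\le C^nz_\rho^{1/2}H_\lambda.$$
By the Knop--Sahi formula \cite{KS}, the coefficients of $J_\lambda$ are polynomials in $k$ of degree at most $n$, and hence so is $k^{l(\rho)}\langle p_\rho,J_\lambda\rangle$. Lagrange interpolation at $n+1$ equally spaced points of $[-2,-1]$ extends the bound, with a larger $C$, to any bounded set of complex $k$.

Let $\delta$ be the distance from $k$ to $\mathbb R_{\ge0}$. For $x,y\ge0$ and bounded $k$ we have $|x-ky|\ge\delta(x+y)/C$. Therefore $|\langle J_\lambda,J_\lambda\rangle|\ge(\delta/C)^{2n}H_\lambda^2$, and
\begin{equation}\label{Ibound}
|I(p_\rho p_\sigma^*)|\le(C/\delta^2)^n(z_\rho z_\sigma)^{1/2}.
\end{equation}
The same holds for $I'$ under (a). This settles the case $k\notin\mathbb R_{>0}$.

Finally, let $k>0$. Keep $w$ fixed and vary $k$ in a small closed disc, on which all $|j+ki-w|$ are bounded away from zero. The estimate (\ref{Ibound}) holds with one constant $C$ at the non-real points of the disc. We claim that (\ref{Irs}) is holomorphic in the whole disc. Let $Z(t)$ be the operator on symmetric functions of degree $n$ with eigenvalue $\prod_{(i,j)\in\lambda}(j+ki-t)$ on $P_\lambda$. By the first part of Lemma \ref{simple} its matrix in the basis $p_\rho$ is polynomial in $k$ and $t$. The determinant of $Z(w)$ does not vanish in the disc, and (\ref{Irs}) equals $\langle Z(w+1+k)Z(w)^{-1}p_\rho,p_\sigma\rangle$. This proves the claim.

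Thus $\log|I(p_\rho p_\sigma^*)|$ is subharmonic in $k$, and the same is true for $I'$. Since $\log|\operatorname{Im}k|$ is integrable over the boundary circle, (\ref{Ibound}) gives the required bound at the centre.
\end{proof}

\section{Convergence theorem}

By Cauchy's inequalities a series $f\in U_B$ converges, in the sense of the introduction, if and only if $\|f^{(n)}\|_0\le C^{n+1}$. We say that it \emph{converges strongly} if $\|f^{(n)}\|_{1/2}\le C^{n+1}$.

\begin{thm}\label{conv}
{\rm(Convergence Theorem)} At an admissible point the series $\Psi_\alpha$ converges if and only if at least one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} holds. In that case it converges strongly, and the eigenvalue of each $\cJ_r$ on it is a convergent series.
\end{thm}

For $k=0$ condition (a) holds and $\Psi_\alpha=\mm_\alpha$, so we may keep the assumption $k\ne0$. Let $B$ be the class of $\alpha$. The conditions depend only on $B$. The duality of Lemma \ref{class} preserves (a), interchanges (b) and (c), and preserves both kinds of convergence. If $w\in\mathbb Z_{>0}$, then $k\notin\mathbb Q$ and the dual point has $w\notin\mathbb Z_{>0}$. When $w\notin\mathbb Z_{>0}$, formula (\ref{nu}) shows that $\gamma$ is null exactly when $p_0=N\in\mathbb Z_{\ge0}$ and $l(\gamma)>N$.

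We need two simple lemmas.

\begin{lemma}\label{ift}
Let $F(q,y)$ be a holomorphic map of Banach spaces, defined near $(0,y_0)$, such that $\partial_yF(0,y_0)$ has a bounded left inverse $S$. Then every formal solution $y=y_0+O(q)$ of $F(q,y)=0$ converges.
\end{lemma}

\begin{proof}
The equation $SF=0$ has only one formal solution with constant term $y_0$, and by the implicit function theorem it has a holomorphic one.
\end{proof}

\begin{lemma}\label{dual}
Let $s=0$ or $s=1/2$. If $f=\bPsi c\in U_B$ satisfies $\|f^{(n)}\|_s\le C^{n+1}$, then the functional $\xi=\bxi A^{-1}c^{(0)}$ is $(1-s)$-tame.
\end{lemma}

\begin{proof}
By (\ref{top}) and the bound on levels, $\xi(e^{-\Delta}g)=\langle f^{(n)},g\rangle$ for monomials $g$ of level $M+n$. So $\xi\circ e^{-\Delta}$ is $(1-s)$-tame, and we apply Lemma \ref{tame}.
\end{proof}

\begin{proof}[Proof of sufficiency]
We first show that every $\Psi_\gamma$, $\gamma\in B$, has a strongly convergent multiple $\Phi_\gamma=P_\gamma+O(q)$. There are three cases.

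\emph{Case 1: $w\notin\mathbb Z_{>0}$ and $B$ is not null.} Let $\pi=\pi_0+\dots+\pi_M$ and $\Phi_\gamma=\Psi_\gamma/\xi_\gamma(\pi\Psi_\gamma)$. Then (\ref{Qeq}) holds for $\bPhi$, with a new $K$ having the same constant term. Choose $\cJ$ separating the bipartitions of degree $d$ and level at most $M$, and let $\omega_\gamma$ be its eigenvalue on $\Phi_\gamma$. The triple $(\bPhi,\boldsymbol\omega,K)$ is a formal solution of the system
\begin{gather}
\sum_{b\ge M}q^{b-M}R_b\bPhi=\sum_{b\ge M}\pi_b\bPhi K,\label{tail}\\
\pi(\cJ-\omega_\gamma)\Phi_\gamma=0,\qquad\xi_\gamma(\pi\Phi_\gamma)=1.\label{head}
\end{gather}

Let $\mathcal X$ be the completion of $V$ in the norm $\sum_bt^b\|\pi_bf\|_{1/2}$, where $t$ is large. We have
$$R_bf=\sum_g\frac{I\big(f\,(e^{-\Delta}g)^*\big)}{\langle g,g\rangle}\,e^{-\Delta}g,$$
summed over the monomials $g$ of degree $d$ and level $b$. Lemma \ref{tame} and Proposition \ref{moment} give $\|R_bf\|_{1/2}\le C^{b+c+1}\|f\|_{1/2}$ for $f\in V_c$. So for $t\ge C$ the norm of $R_b$ on $\mathcal X$ is at most $C(Ct)^b$. Similarly, the norm of $\pi\cJ^{(n)}$ grows at most exponentially in $n$. Hence the system is holomorphic near $q=0$, with $\Phi_\gamma\in\mathcal X$.

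Consider its linearisation at $q=0$, and denote the increments by dots. The components $b>M$ of (\ref{tail}) give $(1-\pi)\dot\bPhi K^{(0)}$. This determines $(1-\pi)\dot\bPhi$, because $K^{(0)}$ is invertible. Then (\ref{head}) determines $\pi\dot\Phi_\gamma$ and $\dot\omega_\gamma$, because $\cJ^{(0)}$ has simple spectrum on $\pi V$. Finally, the component $b=M$ of (\ref{tail}) determines $\dot K$. Each step is a bounded operation, so Lemma \ref{ift} applies.

\emph{Case 2: $w\notin\mathbb Z_{>0}$ and $B$ is null.} Here $p_0=N<l(\alpha)$ and (a) holds. Define $\bPhi$ and $K$ over $\cO$ as above. At our point $\varphi_N(\bPhi)=0$, and $I$ factors through $\varphi_N$. So $Q\bPhi=0$ and $K=0$, and we have to differentiate (\ref{tail}) in $p_0$. Put $Y_\gamma=\varphi_N(\Phi_\gamma')$, and let $\iota(\mm_{\chi_N(\eta)})=\mm_\eta$ be the monomial section of $\varphi_N$. We obtain
\begin{equation}\label{tail2}
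\sum_{b\ge M}q^{b-M}(R_b'\bPhi+R_b\iota\mathbf Y)=\sum_{b\ge M}\pi_b\bPhi K'.
\end{equation}
The constant term $A\operatorname{diag}(\nu_\gamma')$ of $K'$ is invertible, since the zeros of $\nu_\gamma$ are simple. Differentiating the eigenvalue equations we also get
\begin{equation}\label{Y}
(\cL_N-E)Y_\gamma=-\varphi_N(\cL'\Phi_\gamma),\qquad(\cJ_N-\omega_\gamma)Y_\gamma=-\varphi_N(\cJ'\Phi_\gamma),
\end{equation}
where $E=\xi_\gamma(\pi\cL\Phi_\gamma)$ and $\cJ_N=\varphi_N\cJ\iota$.

We need a Banach space for $Y_\gamma$. For $\chi\in\mathbb Z^N$ with sum $d$ put $h(\chi)=\sum_{i<j}|\chi_i-\chi_j|$ and $|\chi|^2=\sum\chi_i^2$. For $\tau\ge2$ let $\mathcal Y$ and $\mathcal Y_2$ be the $\ell^1$-spaces in which $\mm_\chi$ has norm $\tau^{h(\chi)}$ and $(1+|\chi|^2)\tau^{h(\chi)}$ respectively. By (\ref{LN}), the difference $\cL_N^{(0)}\mm_\chi-|\chi|^2\mm_\chi$ is a combination of the $\mm_\psi$, $\psi\le\chi$, with coefficients $O(|\chi|)$. At most $(j+1)^N$ of these $\psi$ have $h(\psi)=h(\chi)-2j$. So the $\mathcal Y$-norm of the difference is $O(|\chi|\tau^{h(\chi)})$, uniformly in $\tau$.

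Let $W$ be the finite-dimensional span of the $\mm_\chi$ with $h(\chi)\le L$. It is invariant under all $\cJ_{r,N}^{(0)}$. By the last estimate we can fix $L$, independently of $\tau$, so that
$$\cL_N^{(0)}-E^{(0)}:\ \mathcal Y_2/W\longrightarrow\mathcal Y/W$$
is an isomorphism. Since $l(\gamma)>N$, we can choose $\cJ$ so that, in addition to the previous requirement, $\cJ_N^{(0)}-\omega_\gamma^{(0)}$ is invertible on $W$ for all $\gamma\in B$.

Take $(\bPhi,\boldsymbol\omega,K',\mathbf Y)$ as the unknowns, with $Y_\gamma\in\mathcal Y_2$. The equations are (\ref{head}), (\ref{tail2}), the first equation of (\ref{Y}) modulo $W$, and the coordinate projection of the second one to $W$. Let us check that this system is holomorphic.

The size of $\iota\mm_\chi$ is at most $Nh(\chi)+|d|$, and $\|\iota\mm_\chi\|_{1/2}\le C^{h(\chi)+1}$ by (\ref{mob}). The image under $\varphi_N$ of a monomial of size $D$ is a sum of at most $N^D$ terms $x^\chi$, with $h(\chi)\le ND$. So for large $\tau$ the maps $R_b\iota$, and the projections of $\cJ_N^{(n)}$ to $W$, have at most exponentially growing norms on $\mathcal Y$. With $\tau$ fixed, multiplication by $p_ap_{-a}$ has norm $O(\tau^{2Na})$ on $\mathcal Y$, so $\cL_N:\mathcal Y_2\to\mathcal Y$ is holomorphic near $q=0$. Now take $t$ large. Then the terms containing $\bPhi$ are holomorphic as in Case 1; for $R_b'$ we use the tameness of $I'$.

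In the linearised system, $\dot\bPhi$ and $\dot{\boldsymbol\omega}$ are determined as before. Then the two equations (\ref{Y}) determine $\dot Y_\gamma$, first modulo $W$ and then completely. The component $b=M$ of (\ref{tail2}) determines $\dot K'$. So Lemma \ref{ift} applies again.

\emph{Case 3: $w\in\mathbb Z_{>0}$.} By duality and the previous cases, $U_B$ has a strongly convergent basis. Choose $\cJ$ separating $B$. Applying $\pi_M$ and Lemma \ref{tame}, we see that the matrix of $\cJ$ in this basis converges. It has simple spectrum at $q=0$, so it has holomorphic eigenvectors, which give the $\Phi_\gamma$.

In all three cases Lemma \ref{dual}, applied to every $\Phi_\gamma$, shows that all $\xi_\gamma$ with $\gamma\in B$ are $\frac12$-tame. Hence $\xi_\alpha(\Phi_\alpha)=1+O(q)$ converges, and $\Psi_\alpha=\Phi_\alpha/\xi_\alpha(\Phi_\alpha)$ converges strongly. The eigenvalues $\xi_\alpha(\cJ_r\Psi_\alpha)$ converge by Lemma \ref{tame}.
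\end{proof}

\begin{proof}[Proof of necessity]
Suppose that (a), (b) and (c) all fail. We show that $U_B$ contains no convergent series with non-zero constant term. By duality we may assume that $w\notin\mathbb Z_{>0}$.

If there is such a series, then by Lemma \ref{dual} a non-zero combination of the $\xi_\gamma$, $\gamma\in B$, is $1$-tame. Whenever a finite combination of the functionals $\xi_\zeta$ is $1$-tame, so is each of its non-zero terms: it is enough to compose it with a polynomial in a separating operator $\cJ^{(0)}$. So some $\xi_\gamma$, $\gamma\in B$, is $1$-tame.

We now replace $\gamma$ by a single column. If $p_0\notin\mathbb Z_{\ge0}$, then no bipartition is null, and we put $r=0$. If $p_0=N$, then $\gamma$ is null because (b) fails, and we put $r=N+1$. Let $\beta=((1^r),\emptyset)$, so that $P_\beta$ is the elementary symmetric function $e_r$. Choose $\eta$ with $\xi_\eta(P_\gamma P_\beta^*)\ne0$. If $p_0=N$, then $\varphi_N(P_\gamma P_\beta^*)=0$, so $\eta$ is null as well. In both cases $\nu_\eta/\nu_\gamma$ is a unit of $\cO$. From $I(f^*)=I(f)$ we get the identities of rational functions
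$$
\xi_\gamma(P_\eta P_\zeta)=\frac{\nu_\eta}{\nu_\gamma}\,\xi_\eta(P_\gamma P_\zeta^*)=\frac{\nu_\zeta}{\nu_\gamma}\,\xi_\zeta(P_\gamma P_\eta^*).
$$
The last expression shows that the $1$-tame functional $f\mapsto\xi_\gamma(P_\eta f)$ is a finite combination of the $\xi_\zeta$. The middle one shows that $\xi_\beta$ occurs in it. Thus $\xi_\beta$ is $1$-tame.

We test $\xi_\beta$ on an element which isolates one small denominator. Let $m\ge1$, $n>r$ and $\kappa=((m+1)^r,m^{n-r})$. Choose $y\in\mathbb C^n$ with $e_r(y)=e_n(y)=1$ and $e_j(y)=0$ for all other $j>0$. The function $\log\sum_je_j(y)t^j$ is bounded on $|t|\le1/3$ independently of $n$, so $|p_a(y)|\le C^a$. Put
\begin{gather*}
f=\sum_{|\rho|=|\kappa|}\frac{p_\rho(y)}{\langle p_\rho,p_\rho\rangle}\,p_\rho=\sum_{|\sigma|=|\kappa|}\frac{P_\sigma(y)}{\langle P_\sigma,P_\sigma\rangle}\,P_\sigma,\\
g=\mm_{(m^n)}=\sum_{|\rho|=n}\frac{(-1)^{n-l(\rho)}}{z_\rho}\,p_{m\rho}.
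\end{gather*}
Then $\|f\|_1\le C^{mn}$, and $\|g\|_1\le C^{mn}$ because $z_{m\rho}=m^{l(\rho)}z_\rho$.

We have $e_rg=P_\kappa+\sum_{\sigma<\kappa}c_\sigma P_\sigma$. Every $\sigma<\kappa$ has more than $n$ parts, so $P_\sigma(y)=0$, while $P_\kappa(y)=e_n(y)^me_r(y)=1$. Therefore $\xi_\beta(fg^*)=(f,e_rg)/\nu_\beta=\cN_\kappa/\nu_\beta$, and tameness gives
\begin{equation}\label{upper}
|\cN_\kappa/\nu_\beta|\le C^{mn}.
\end{equation}

On the other hand, telescoping (\ref{N}) over the rectangle we get
$$
\cN_\kappa=\frac{\prod_{j=0}^{m-1}(j-w)\prod_{i=1}^{n-1}(ki-w)}{\prod_{j=1}^{m}(j+kn-w)\prod_{i=1}^{n-1}(m+ki-w)}\ \prod_{i=1}^r\Big(1-\frac{1+k}{m+1+ki-w}\Big).
$$
Since (a) fails, there is a sequence of pairs $(m,n)$ with $|m+kn-w|^{1/(mn)}\to0$. Along it $m,n\to\infty$, so the last product tends to $1$. If $p_0=N$, the factor $kN-w$ cancels with the simple zero of $\nu_\beta$. All other factors of the numerator are bounded away from zero, and those of the denominator are $O(m+n)$. Hence
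$$
|\cN_\kappa/\nu_\beta|\ge\frac{(C(m+n))^{-m-n}}{|m+kn-w|}.
$$
As $m/n\to-k$, we have $(m+n)\log(m+n)=o(mn)$, and this contradicts (\ref{upper}).
\end{proof}

\begin{remark}
If $\Psi_\alpha$ converges, then it converges in one disc in $q$ for all bounded sequences $(p_a)$. Indeed, if $|p_a|\le c$, then $|p_\rho|^2/z_\rho$ is at most the coefficient of $t^{|\rho|}$ in $(1-t)^{-c^2}$, which grows polynomially. So the claim follows from strong convergence.
\end{remark}

\begin{remark}
Unless $k$ is a negative irrational number, the set $\{m+kn\}$ is closed and discrete, so (a) holds at every admissible point. For negative irrational $k$ this set is dense in $\mathbb R$, and (a) fails exactly for $w$ in
$$\bigcap_{j\ge2}\ \bigcup_{m,n\ge1}\{w\in\mathbb R:|m+kn-w|<j^{-mn}\}.$$
This is a dense $G_\delta$ set of Hausdorff dimension zero. So the divergent case does occur, and it occurs inside the range of \cite[Theorem 4.1]{SV}.
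\end{remark}

\section{Some open questions}

When (a), (b) and (c) fail we have proved the divergence of the eigenfunction only. We do not know whether the eigenvalue $E_\alpha$ must diverge as well. We have also not determined the radius of convergence.

At $kp_0=m+kn$ the trigonometric integrals have generalised eigenspaces, which were described in \cite{SV2}. It would be interesting to understand how they split for $q\ne0$, and how this is related to the deformed elliptic CMS operators.

Finally, one can ask for a version of Theorem \ref{conv} for the elliptic Macdonald polynomials of \cite{LNS}, with $t^N$ replaced by a free parameter. The operators of \cite{RR} are natural candidates for the role of $Q$.

\end{document}
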